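\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\title[A triality for Rogers--Ramanujan functions]
{A triality for Rogers--Ramanujan functions of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Rogers--Ramanujan functions, W$_n$ algebra, level-rank duality}
\subjclass[2020]{Primary 11P84; Secondary 11F22, 11F27, 17B67}

\begin{abstract}
We show that level-rank duality for the Rogers--Ramanujan functions of type
A$_{n-1}$ and level $m$ is the limit of a triality: a bilinear sum of these
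functions, taken at $q$ and at $q^{lm+mn+nl}$, is symmetric in $l$, $m$ and
$n$. The case $l=1$ extends Ramanujan's identity
$H(q)G(q^{11})-q^2G(q)H(q^{11})=1$ to every rank and every coprime level. We
also evaluate the sum for $l\leq 0$, and express the McKay--Thompson series
of order $47$ through the A$_2$ Rogers--Ramanujan functions.
\end{abstract}

\maketitle

\section{Introduction}

The Rogers--Ramanujan functions are
\begin{equation*}
G(q)=\sum_{k\geq 0}\frac{q^{k^2}}{(q;q)_k}=\frac{1}{(q,q^4;q^5)_\infty},
\qquad
H(q)=\sum_{k\geq 0}\frac{q^{k^2+k}}{(q;q)_k}=\frac{1}{(q^2,q^3;q^5)_\infty}.
\end{equation*}
Shortly before his death Ramanujan~\cite{Ramanujan} announced the relation
\begin{equation}\label{R11}
H(q)G(q^{11})-q^2G(q)H(q^{11})=1,
\end{equation}
describing it as the simplest of a large class. He left a list of forty
identities of this kind~\cite{Birch}. Their proofs, begun by
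Rogers~\cite{Rogers} and Watson~\cite{Watson}, are surveyed in
ref.~\cite{Berndt}, and Bressoud~\cite{Bressoud} extended Rogers' method to
the A$_1$ products of other moduli.

Andrews, Schilling and Warnaar~\cite{ASW} took as the A$_{n-1}$ analogues of
$G$ and $H$ the characters $\chi_\lambda$ of the minimal model $M(n,n+m)_n$
of the W$_n$ algebra, where $\gcd(m,n)=1$. These are infinite products, and
for $n=3$ they found sum sides for families of them. Further sum sides have
since been obtained for $n=3$ \cite{CW,Warnaar} and in all
ranks~\cite{HLO}. The characters obey level-rank duality, which exchanges $m$
and $n$ \cite{KNS,FW}. Much less is known about higher-rank versions of the
forty identities. The one example I am aware of is the principal
specialization of Frenkel's duality~\cite{Frenkel}, which evaluates
$\sum_\lambda\chi_\lambda(q^m)\chi_\lambda(q^n)$.

The main result of this paper (theorem~\ref{thmT}) is that, up to an explicit
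sign, the sum
\begin{equation}\label{introsum}
\sum_\lambda\chi_\lambda(q^{lm+mn+nl})\,\chi_{m\lambda}(q)
\end{equation}
over all characters of $M(n,n+m)_n$ is symmetric in $l$, $m$ and $n$. Thus
the rank, the level and the power of $q$ can be permuted freely. Suitably
formulated, the theorem needs no coprimality assumption. Ramanujan's
identity \eqref{R11} is the case $\{l,m,n\}=\{1,2,3\}$, with
$11=1\cdot 2+2\cdot 3+3\cdot 1$, and the limit $l\to\infty$ is the level-rank
duality of vacuum characters. The results are relations among the product
sides; no new sum sides are claimed.

After a look at the classical case (sec.~\ref{secA1}) we introduce the
A$_{n-1}$ products (sec.~\ref{secprod}) and prove the triality
(sec.~\ref{secT}). The rest of the paper contains applications. We first
evaluate \eqref{introsum} for all $l\leq 1$ (sec.~\ref{secR}). Next we write
out the identities for the A$_2$ Rogers--Ramanujan functions
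(sec.~\ref{secA2}). Finally we identify three of the sums with
McKay--Thompson series of the Monster (sec.~\ref{secM}).

\subsection{Notation}
We put $(a;q)_k=\prod_{j=0}^{k-1}(1-aq^j)$ and
$(a_1,\dots,a_r;q)_\infty=\prod_i(a_i;q)_\infty$. Throughout,
$q^a=e^{2\pi ia\tau}$ with $\operatorname{Im}\tau>0$, and
$\eta(q)=q^{1/24}(q;q)_\infty$. The weight and root lattices of A$_{n-1}$ are
\begin{equation*}
P=\Bigl\{x\in\mathbb{R}^n:\ \sum_i x_i=0,\ x_i-x_j\in\Z\Bigr\},
\qquad Q=P\cap\Z^n,
\end{equation*}
with the standard scalar product, and $\rho=\frac12(n-1,n-3,\dots,1-n)$. We
shall use that $nP\subset Q$, that $|\rho|^2=n(n^2-1)/12$, and that for
$x\in P$
\begin{equation}\label{sums}
\sum_{i<j}(x_i-x_j)=2(\rho,x),\qquad \sum_{i<j}(x_i-x_j)^2=n|x|^2.
\end{equation}
The case $n=1$, where $P=Q=\{0\}$, is allowed.

\section{The A$_1$ case}\label{secA1}

Rogers' idea~\cite{Rogers} was to read a bilinear expression in $G$ and $H$
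as a binary theta series, and to diagonalize the quadratic form in a second
way. For \eqref{R11} the relevant series is
\begin{equation*}
\frac12\sum_{x,z\text{ odd}}(-1)^{(x-z)/2}q^{(x^2+3z^2+2(x-z)^2)/8},
\end{equation*}
and the two diagonalizations are
\begin{equation*}
x^2+3z^2+2(x-z)^2=\frac{11x^2+(5z-2x)^2}{5}=\frac{11z^2+(3x-2z)^2}{3}.
\end{equation*}
By the triple product identity, the first gives products of modulus $5$,
namely $\eta(q)\eta(q^{11})$ times the left-hand side of \eqref{R11}. The
second gives products of modulus $3$, which reduce to $\eta(q)\eta(q^{11})$.

The coefficients $1$, $3$ and $2$ of the three squares play different parts
here. The first two are exchanged by Rogers' argument, while the third is the
$n$ of A$_{n-1}$. We shall see that this distinction is only apparent.

\section{The A$_{n-1}$ products}\label{secprod}

For $x\in P$ let
\begin{equation*}
\varepsilon(x)=\prod_{1\leq i<j\leq n}
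\frac{\sin(\pi(x_i-x_j)/n)}{\sin(\pi(j-i)/n)}.
\end{equation*}

\begin{lemma}\label{lemeps}
Let $x,y\in P$ and $w\in S_n$.
\begin{enumerate}
\item[(i)] $\varepsilon(wx)=\sgn(w)\varepsilon(x)$ and
$\varepsilon(x+ny)=(-1)^{2(\rho,y)}\varepsilon(x)$.
\item[(ii)] $\varepsilon(x)=\sgn(w)$ if $x\in w\rho+nQ$, and
$\varepsilon(x)=0$ if $x\notin S_n\rho+nQ$.
\item[(iii)] If $\gcd(k,n)=1$, then
$\varepsilon(kx)=\varepsilon(k\rho)\varepsilon(x)$ and
$\varepsilon(k\rho)=(-1)^{\sum_{j=1}^{n-1}(n-j)\lfloor jk/n\rfloor}$.
\item[(iv)] If $\varepsilon(x)\neq 0$ and $x\notin S_n\rho$, then
$|x|^2\geq|\rho|^2+2n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the definition and \eqref{sums}. If
$\varepsilon(x)\neq0$, no $x_i-x_j$ with $i\neq j$ is divisible by $n$. The
affine Weyl group $S_n\ltimes nQ$ then moves $x$ into the alcove
$x_1>\dots>x_n>x_1-n$, whose only point in $P$ is $\rho$. As
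$\varepsilon(\rho)=1$, this proves (ii).

Multiplication by $k$ preserves the zero set of $\varepsilon$ and maps
$w\rho+nQ$ into $w(k\rho)+nQ$. This gives the first claim of (iii). The
second follows by counting the negative sines.

Finally, \eqref{sums} shows that $|x|>|\rho|$ for any
$x\in P\setminus S_n\rho$ with distinct coordinates, while
$|x|^2-|\rho|^2\in 2n\Z$ by (ii). This proves (iv).
\end{proof}

For integers $\ell\geq 1$ and $k$ put
\begin{equation*}
E(k;q)=q^{k^2/2\ell-k/2+\ell/12}\,(q^k,q^{\ell-k};q^\ell)_\infty.
\end{equation*}
This vanishes exactly when $\ell$ divides $k$, and
\begin{equation}\label{Eprop}
E(-k;q)=E(k+\ell;q)=-E(k;q),\qquad
\prod_{k=1}^{\ell-1}E(k;q)=\frac{\eta(q)^2}{\eta(q^\ell)^2}.
\end{equation}

\begin{definition}
For $\lambda\in P$ and $\ell\geq 1$,
\begin{equation*}
\chi^{(\ell)}_\lambda(q)=
\biggl(\frac{\eta(q^\ell)}{\eta(q)}\biggr)^{n-1}
\prod_{1\leq i<j\leq n}E(\lambda_i-\lambda_j;q).
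\end{equation*}
\end{definition}

By \eqref{Eprop} we have, for $w\in S_n$ and $y\in P$,
\begin{equation}\label{chisym}
\chi^{(\ell)}_{w\lambda}=\sgn(w)\chi^{(\ell)}_\lambda,\qquad
\chi^{(\ell)}_{\lambda+\ell y}=(-1)^{2(\rho,y)}\chi^{(\ell)}_\lambda.
\end{equation}
If $\ell=m+n$ with $m\geq 1$ coprime to $n$, we set
\begin{equation*}
\cA_{m,n}=\{\lambda\in Q:\ \lambda_1>\dots>\lambda_n>\lambda_1-\ell\}.
\end{equation*}
This set has $\frac1\ell\binom{\ell}{n}$ elements. Up to powers of $q$, the
$\chi^{(\ell)}_\lambda$ with $\lambda\in\cA_{m,n}$ are the product forms of
the $M(n,\ell)_n$ characters in ref.~\cite[Sec.~5.1]{ASW}.

In terms of $\varepsilon$, the A$_{n-1}$ Macdonald
identity~\cite{Macdonald} reads
\begin{equation}\label{Mac}
\sum_{x\in P}\varepsilon(x)\,t^{(|x|^2-|\rho|^2)/2n}e^{(x-\rho,z)}
=(t;t)_\infty^{n-1}\prod_{i<j}(e^{z_j-z_i},te^{z_i-z_j};t)_\infty,
\end{equation}
for $|t|<1$ and $z\in\mathbb{C}^n$.

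\begin{lemma}\label{lemtheta}
For all $\ell\geq1$ and $\lambda\in P$,
\begin{equation*}
\eta(q)^{n-1}\chi^{(\ell)}_\lambda(q)
=\sum_{x\in P}\varepsilon(x)\,q^{|\ell x-n\lambda|^2/2n\ell}.
\end{equation*}
\end{lemma}

\begin{proof}
Take $t=q^\ell$ and $z=-2\pi i\tau\lambda$ in \eqref{Mac}. The exponent on
the left becomes
$(|\ell x-n\lambda|^2-|\ell\rho-n\lambda|^2)/2n\ell$. By \eqref{sums}, the
powers of $q$ in front of $\eta(q^\ell)^{n-1}$ and of the factors
$E(\lambda_i-\lambda_j;q)$ add up to $|\ell\rho-n\lambda|^2/2n\ell$.
\end{proof}

\section{Triality}\label{secT}

\subsection{The function $T$}
Given integers $l$ and $m,n\geq 1$, we write from now on
\begin{equation*}
D=lm+mn+nl,\qquad \mu=(l-1)(m-1)(n-1),\qquad \ell=m+n.
\end{equation*}

\begin{definition}\label{defT}
For $D>0$ let
\begin{equation*}
T(l,m,n)=\frac{1}{n!\,\bigl(\eta(q)\eta(q^D)\bigr)^{n-1}}
\sum_{x,z\in P}\varepsilon(x)\varepsilon(z)\,
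q^{(l|x|^2+m|z|^2+n|x-z|^2)/2n},
\end{equation*}
where $P$ is the weight lattice of A$_{n-1}$.
\end{definition}

The sum converges because
\begin{equation*}
l|x|^2+m|z|^2+n|x-z|^2=\frac{D|x|^2+|\ell z-nx|^2}{\ell}.
\end{equation*}
Summing over $z$ by lemma~\ref{lemtheta} gives
\begin{equation}\label{sumz}
T(l,m,n)=\frac{1}{n!\,\eta(q^D)^{n-1}}\sum_{x\in P}
\varepsilon(x)\,\chi^{(\ell)}_x(q)\,q^{D|x|^2/2n\ell}.
\end{equation}
We may instead sum over $x$. Note that $l+n>0$, since $(l+n)\ell=D+n^2$. The
result is
\begin{equation}\label{sumx}
T(l,m,n)=\frac{1}{n!\,\eta(q^D)^{n-1}}\sum_{z\in P}
\varepsilon(z)\,\chi^{(l+n)}_z(q)\,q^{D|z|^2/2n(l+n)}.
\end{equation}

\begin{lemma}\label{lemlead}
For $l\geq 1$ we have $T(l,m,n)=q^{-\mu/24}\bigl(V_{m,n}(q)+O(q^l)\bigr)$,
where
\begin{equation*}
V_{m,n}(q)=\frac{(q^\ell;q^\ell)_\infty^{n-1}}{(q;q)_\infty^{n-1}}
\prod_{k=1}^{n-1}(q^k,q^{\ell-k};q^\ell)_\infty^{n-k}=1+O(q^2).
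\end{equation*}
\end{lemma}

\begin{proof}
The $n!$ terms of \eqref{sumz} with $x\in S_n\rho$ are equal. They add up to
$V_{m,n}(q)/(q^D;q^D)_\infty^{n-1}$ times $q$ to the power
\begin{equation*}
\frac{(m^2+D)|\rho|^2}{2n\ell}-\frac{(n-1)(1+D)}{24}
=\frac{(l+m)|\rho|^2}{2n}-\frac{(n-1)(1+D)}{24}=-\frac{\mu}{24}.
\end{equation*}
Here $D\geq l$. By lemma~\ref{lemeps}(iv), every nonzero term of
definition~\ref{defT} with $x\notin S_n\rho$ has
$(l|x|^2+m|z|^2)/2n\geq(l+m)|\rho|^2/2n+l$.
\end{proof}

For coprime $m$ and $n$, $V_{m,n}$ is the normalized vacuum character of
$M(n,n+m)_n$. In that case $T$ is the bilinear sum of the introduction.

\begin{proposition}\label{propbil}
If $\gcd(m,n)=1$ and $D>0$, then
\begin{equation*}
T(l,m,n)=\varepsilon(m\rho)\sum_{\lambda\in\cA_{m,n}}
\chi^{(\ell)}_\lambda(q^D)\,\chi^{(\ell)}_{m\lambda}(q).
\end{equation*}
\end{proposition}

\begin{proof}
The map $\lambda\mapsto-n\lambda$ from $Q/\ell Q$ to $P/\ell P$ is onto,
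because $nQ\supset n^2P$ and $\gcd(n,\ell)=1$. Both groups have order
$\ell^{n-1}$, so it is a bijection. Hence each $x\in P$ is uniquely of the
form
\begin{equation}\label{split}
x=\ell y-n\lambda,
\end{equation}
with $y\in P$ and $\lambda$ in a fixed set of representatives of $Q/\ell Q$.

Put $s=(-1)^{2|\rho|^2}$. By lemma~\ref{lemeps},
\begin{equation*}
\varepsilon(x)=\varepsilon(\ell\rho)\varepsilon(y)
=s\,\varepsilon(m\rho)\varepsilon(y).
\end{equation*}
If this is nonzero then $y\in\rho+Q$, and \eqref{chisym} gives
$\chi^{(\ell)}_x=s\chi^{(\ell)}_{-n\lambda}=s\chi^{(\ell)}_{m\lambda}$. We
insert this in \eqref{sumz} and sum over $y$ by lemma~\ref{lemtheta}, with
$q^D$ in place of $q$. This yields
\begin{equation}\label{fullsum}
T(l,m,n)=\frac{\varepsilon(m\rho)}{n!}\sum_{\lambda\in Q/\ell Q}
\chi^{(\ell)}_\lambda(q^D)\,\chi^{(\ell)}_{m\lambda}(q).
\end{equation}
The summand is $S_n$-invariant, and vanishes unless the $\lambda_i$ are
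distinct modulo $\ell$. On the remaining classes $S_n$ acts freely, with
$\cA_{m,n}$ as a set of representatives.
\end{proof}

\subsection{The triality theorem}

\begin{theorem}\label{thmT}
For positive integers $l$, $m$ and $n$, the function $T(l,m,n)$ is invariant
under all permutations of $l$, $m$ and $n$.
\end{theorem}

Exchanging $x$ and $z$ in definition~\ref{defT} shows that
\begin{equation}\label{swap}
T(l,m,n)=T(m,l,n).
\end{equation}
What has to be proved is the symmetry in $m$ and $n$, which compares lattice
sums of different dimensions. We begin with the coprime case. As in the usual
level-rank duality~\cite{KNS,FW}, a subset of $\Z/\ell\Z$ is replaced by its
complement.

\begin{lemma}\label{lemdual}
If $l\geq 1$ and $\gcd(m,n)=1$, then $T(l,m,n)=T(l,n,m)$.
\end{lemma}

\begin{proof}
We may take $0<q<1$. Choose an odd integer $u\equiv m\pmod\ell$. This is
possible because $m$ is odd when $\ell$ is even. Put
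\begin{equation*}
g(k)=E(k;q^D)E(uk;q),\qquad
Z=\frac{\eta(q^\ell)\eta(q^{D\ell})}{\eta(q)\eta(q^D)}.
\end{equation*}
By \eqref{Eprop}, $g$ is even and $\ell$-periodic. It is real and nonzero
for $k\not\equiv0\pmod\ell$, and
\begin{equation*}
\gamma:=\prod_{k=1}^{\ell-1}g(k)=\pm Z^{-2}.
\end{equation*}
For $S\subset\Z/\ell\Z$ let $\Pi(S)$ be the product of $g(a-b)$ over the
two-element subsets $\{a,b\}$ of $S$, and let $f(S)=Z^{|S|-1}\Pi(S)$. Then
$f(S)$ is unchanged when $S$ is translated.

Reduction modulo $\ell$ identifies $\cA_{m,n}$ with the $n$-subsets of
$\Z/\ell\Z$ whose sum is zero. Since $\gcd(n,\ell)=1$, each translation orbit
of $n$-subsets has $\ell$ elements and contains exactly one of these. Also
$\chi^{(\ell)}_{m\lambda}=\chi^{(\ell)}_{u\lambda}$ for $\lambda\in Q$.
Proposition~\ref{propbil} therefore gives
\begin{equation*}
T(l,m,n)=\pm\frac1\ell\sum_{|S|=n}f(S),\qquad
T(l,n,m)=\pm\frac1\ell\sum_{|S|=n}f(S^c).
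\end{equation*}
In the second formula we used the multiplier $-u\equiv n\pmod\ell$. It
replaces $g$ by $-g$, and so affects only the overall sign.

Let $|S|=n$ and $X=\prod_{a\in S,\,b\notin S}g(a-b)$. For each $a$ we have
$\prod_{b\neq a}g(a-b)=\gamma$. Hence
\begin{equation*}
\Pi(S)^2X=\gamma^n,\qquad \Pi(S^c)^2X=\gamma^m,\qquad
\Pi(S)\Pi(S^c)X=\Pi(\Z/\ell\Z).
\end{equation*}
By the first and third relations, the ratio
$r=f(S)/f(S^c)=Z^{n-m}\gamma^n/\Pi(\Z/\ell\Z)$ does not depend on $S$. By the
first two, $r^2=(Z^2\gamma)^{n-m}=\pm1$. As $r$ is real and continuous in
$q$, it is a constant sign. Thus $T(l,m,n)=\pm T(l,n,m)$. By
lemma~\ref{lemlead} both sides have leading term $q^{-\mu/24}$, so the sign
is $+$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thmT}]
Fix arbitrary $m,n\geq 1$. Suppose first that $l$ is coprime to $mn$. Using
\eqref{swap} and lemma~\ref{lemdual} alternately, we find
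\begin{align*}
T(l,m,n)&=T(m,l,n)=T(m,n,l)\\
&=T(n,m,l)=T(n,l,m)=T(l,n,m).
\end{align*}

To remove the condition on $l$, introduce a second variable $p$ and set
\begin{equation*}
\mathcal{T}_{m,n}(p,q)=
\frac{\sum_{x,z\in P}\varepsilon(x)\varepsilon(z)\,
p^{|x|^2/2n}q^{(m|z|^2+n|x-z|^2)/2n}}
{n!\,\bigl(\eta(q)\eta(p^{m+n}q^{mn})\bigr)^{n-1}},
\end{equation*}
so that $T(l,m,n)=\mathcal{T}_{m,n}(q^l,q)$. The difference
$\mathcal{T}_{m,n}-\mathcal{T}_{n,m}$ is a formal series in monomials
$p^iq^j$. The exponents $i$ and $j$ are bounded below and lie in
$\frac1M\Z$ for some $M$.

Suppose that this difference is nonzero. Among its monomials choose $p^iq^j$
with $i$ minimal, and then with $j$ minimal. For all large $l$ this is the
only monomial of lowest degree after the substitution $p=q^l$, so the
substituted series is nonzero. But we have just shown that it vanishes
whenever $\gcd(l,mn)=1$. Hence $\mathcal{T}_{m,n}=\mathcal{T}_{n,m}$, and
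$T(l,m,n)=T(l,n,m)$ for every $l\geq 1$. Together with \eqref{swap} this
proves the theorem.
\end{proof}

By lemma~\ref{lemlead}, letting $l\to\infty$ recovers the duality
$V_{m,n}=V_{n,m}$. The number $\mu$ in the leading exponent is the Milnor
number of $x^l+y^m+z^n$. I do not know a formula for $T$ that makes the full
symmetry manifest, nor a combinatorial model for its coefficients.

\section{Applications}

\subsection{Ramanujan's identity in arbitrary rank}\label{secR}
We now evaluate the bilinear sum for every admissible $l\leq 1$.

\begin{theorem}\label{thmR}
Let $m,n\geq1$ be coprime, and let $l\leq 1$ be an integer such that
$D=mn+l(m+n)$ is positive. Then
\begin{equation*}
\varepsilon(m\rho)\sum_{\lambda\in\cA_{m,n}}
\chi^{(m+n)}_\lambda(q^D)\,\chi^{(m+n)}_{m\lambda}(q)=
\begin{cases}
1 & \text{if } l=1,\\[1mm]
\dfrac{\eta(q)\eta(q^{mn})}{\eta(q^m)\eta(q^n)} & \text{if } l=0,\\[3mm]
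0 & \text{if } l<0.
\end{cases}
\end{equation*}
\end{theorem}

\begin{proof}
By proposition~\ref{propbil} the left-hand side is $T(l,m,n)$. For $l=1$,
theorem~\ref{thmT} gives $T(1,m,n)=T(m,n,1)$. This equals $1$ because the
weight lattice of A$_0$ is a point.

If $l<0$, then $0<l+n<n$. Any $z\in P$ then has two coordinates whose
difference is divisible by $l+n$. So every term of \eqref{sumx} vanishes.

If $l=0$, the modulus in \eqref{sumx} is $n$. For $\varepsilon(z)\neq0$,
lemma~\ref{lemeps}(ii) and \eqref{chisym} give
$\chi^{(n)}_z=\varepsilon(z)\chi^{(n)}_\rho$. For this modulus
$E(k;q)=E(n-k;q)$, which is positive when $0<k<n$ and $0<q<1$. So
\eqref{Eprop} gives
$\prod_{k=1}^{n-1}E(k;q)^{n-k}=(\eta(q)/\eta(q^n))^n$, and hence
$\chi^{(n)}_\rho=\eta(q)/\eta(q^n)$. Therefore
\begin{equation*}
T(0,m,n)=\frac{\eta(q)}{\eta(q^n)\,\eta(q^{mn})^{n-1}}
\sum_{\beta\in Q}q^{m|\rho+n\beta|^2/2n}.
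\end{equation*}
It remains to apply, with $q$ replaced by $q^m$, the generating function for
$n$-cores~\cite{GKS},
\begin{equation*}
\sum_{\beta\in Q}q^{|\rho+n\beta|^2/2n}=\frac{\eta(q^n)^n}{\eta(q)}.
\qedhere
\end{equation*}
\end{proof}

Thus Ramanujan's $11$ becomes $mn+m+n$ in general. Up to a power of $q$, the
value at $l=0$ is $\prod_{k\geq1}\Delta(q^k)$, where
\begin{equation*}
\Delta(t)=\frac{(1-t)(1-t^{mn})}{(1-t^m)(1-t^n)}
\end{equation*}
is the Alexander polynomial of the $(m,n)$ torus knot.

For $l=2$, triality lowers the rank to one.

\begin{corollary}
Let $m,n\geq 1$ be coprime and $D=mn+2m+2n$. Then
\begin{equation*}
\varepsilon(m\rho)\sum_{\lambda\in\cA_{m,n}}
\chi^{(m+n)}_\lambda(q^D)\,\chi^{(m+n)}_{m\lambda}(q)
=\frac{\sum_{x,z\ \mathrm{odd}}(-1)^{(x-z)/2}q^{(mx^2+nz^2+2(x-z)^2)/8}}
{2\,\eta(q)\eta(q^D)}.
\end{equation*}
\end{corollary}

\begin{proof}
The two sides are $T(2,m,n)$ and $T(m,n,2)$.
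\end{proof}

\subsection{The A$_2$ Rogers--Ramanujan functions}\label{secA2}
For $(m,n)=(3,2)$, the two characters are $q^{-1/60}G$ and $q^{11/60}H$. With
$D=5l+6$, proposition~\ref{propbil} gives
\begin{equation}\label{T32}
q^{(l-1)/12}\,T(l,3,2)=H(q)G(q^D)-q^{l+1}G(q)H(q^D).
\end{equation}
So theorem~\ref{thmR} contains \eqref{R11}, and also Ramanujan's identity
for $D=6$.

For $(m,n)=(4,3)$ the products are
\begin{align*}
F_1&=\frac{1}{(q,q,q^3,q^4,q^6,q^6;q^7)_\infty}, &
F_2&=\frac{1}{(q^2,q^3,q^3,q^4,q^4,q^5;q^7)_\infty},\\
F_3&=\frac{1}{(q,q^2,q^3,q^4,q^5,q^6;q^7)_\infty}, &
F_4&=\frac{1}{(q,q^2,q^2,q^5,q^5,q^6;q^7)_\infty}.
\end{align*}
The first three occur in the A$_2$ Rogers--Ramanujan identities of
ref.~\cite{ASW}. A sum side for the fourth is proved in ref.~\cite{CW}. Here
$\varepsilon(4\rho)=1$, and \eqref{Eprop} gives the following values on the
five elements of $\cA_{4,3}$:
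\begin{equation*}
\begin{array}{c|cccc}
(\lambda_1-\lambda_2,\lambda_2-\lambda_3)
&(2,2)&(3,3)&(1,4),\,(4,1)&(1,1)\\ \hline
\rule{0pt}{14pt}\chi^{(7)}_\lambda
&q^{-1/28}F_1&q^{3/28}F_4&q^{1/4}F_3&q^{19/28}F_2\\[1mm]
\chi^{(7)}_{4\lambda}
&q^{19/28}F_2&-q^{-1/28}F_1&q^{1/4}F_3&-q^{3/28}F_4
\end{array}
\end{equation*}
Hence, with $D=7l+12$,
\begin{multline}\label{T43}
q^{(l-1)/4}\,T(l,4,3)=F_2(q)F_1(q^D)-q^{l+1}F_1(q)F_4(q^D)\\
+2q^{2l+3}F_3(q)F_3(q^D)-q^{5l+8}F_4(q)F_2(q^D).
\end{multline}

\begin{corollary}
The A$_2$ Rogers--Ramanujan functions satisfy
\begin{gather*}
F_2(q)F_1(q^{5})-F_1(q)F_4(q^{5})+2qF_3(q)F_3(q^{5})-q^{3}F_4(q)F_2(q^{5})=0,\\
F_2(q)F_1(q^{19})-q^2F_1(q)F_4(q^{19})+2q^5F_3(q)F_3(q^{19})
-q^{13}F_4(q)F_2(q^{19})=1,
\end{gather*}
as well as
\begin{multline*}
F_2(q)F_1(q^{12})-qF_1(q)F_4(q^{12})+2q^3F_3(q)F_3(q^{12})
-q^{8}F_4(q)F_2(q^{12})\\
=\frac{(q;q)_\infty(q^{12};q^{12})_\infty}{(q^3;q^3)_\infty(q^4;q^4)_\infty}
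\end{multline*}
and
\begin{multline*}
F_2(q)F_1(q^{26})-q^3F_1(q)F_4(q^{26})+2q^7F_3(q)F_3(q^{26})
-q^{18}F_4(q)F_2(q^{26})\\
=H(q)G(q^{26})-q^5G(q)H(q^{26}).
\end{multline*}
\end{corollary}

\begin{proof}
The first three identities are the cases $l=-1,1,0$ of theorem~\ref{thmR}.
The last is $T(2,4,3)=T(4,3,2)$, written out by \eqref{T43} and \eqref{T32}.
\end{proof}

\subsection{McKay--Thompson series}\label{secM}
Bilinear expressions in $G$ and $H$ are known to occur among the
McKay--Thompson series of the Monster~\cite{CN,Koike}. To find such
expressions in higher rank we need the modular behaviour of $T$. Below,
$\mathbf{e}(x)=e^{2\pi ix}$, and characters are regarded as functions
of $\tau$.

\begin{proposition}\label{propmod}
Let $l,m,n\geq1$. Suppose that $\gcd(m,n)=1$, that $m+n$ is odd, that
$\gcd(D,6)=1$, and that $24$ divides $\mu$. Then $T(l,m,n)$ is invariant
under $\Gamma_0(D)$ and under $\tau\mapsto-1/D\tau$.
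\end{proposition}

\begin{proof}
Let $A=Q/\ell Q$. The pairing $n(\lambda,\nu)$ modulo $\ell$ is
nondegenerate on $A$. We view
$\chi(\tau)=(\chi^{(\ell)}_\lambda(\tau))_{\lambda\in A}$ as a vector in
$\mathbb{C}^A$. We first show that there are constants $c_1,c_2$ with
\begin{equation}\label{ST}
\begin{aligned}
\chi_\lambda(\tau+1)&=c_1\,\mathbf{e}(n|\lambda|^2/2\ell)\,\chi_\lambda(\tau),\\
\chi_\lambda(-1/\tau)&=c_2\sum_{\nu\in A}
\mathbf{e}(-n(\lambda,\nu)/\ell)\,\chi_\nu(\tau).
\end{aligned}
\end{equation}
The first line follows from lemmas~\ref{lemtheta} and~\ref{lemeps}(ii). For
the second, let
\begin{equation*}
\Theta(\tau,z)=\sum_{x\in P}\varepsilon(x)\,
\mathbf{e}\bigl(\tau|x|^2/2n+(x,z)\bigr),\qquad z\in P\otimes\mathbb{C}.
\end{equation*}
By \eqref{Mac} this is a constant multiple of
$\eta^{n-1}\prod_{i<j}(\vartheta_1(z_i-z_j;\tau)/\eta)$, where $\vartheta_1$
is Jacobi's odd theta function. Hence $\Theta(-1/\tau,z/\tau)$ is a constant
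multiple of $\tau^{(n-1)/2}\mathbf{e}(n|z|^2/2\tau)\Theta(\tau,z)$. By
lemma~\ref{lemtheta},
\begin{equation*}
\eta^{n-1}\chi_\lambda(\tau)
=\mathbf{e}(n\tau|\lambda|^2/2\ell)\,\Theta(\ell\tau,-\tau\lambda).
\end{equation*}
It follows that $\chi_\lambda(-1/\tau)$ is a constant, independent of
$\lambda$, times $\eta^{1-n}\Theta(\tau/\ell,\lambda/\ell)$. Splitting the
last sum as in \eqref{split} gives the second line of \eqref{ST}.

Define $B(f,g)=\sum_{\lambda\in A}f(\lambda)g(m\lambda)$ and
$U(\tau)=B(\chi(D\tau),\chi(\tau))$. By \eqref{fullsum}, $U=\pm n!\,T$.
Applying \eqref{ST} twice gives $\chi_\lambda=c_2^2|A|\chi_{-\lambda}$.
Therefore
\begin{equation*}
U(-1/D\tau)=c_2^2|A|\sum_{\nu\in A}\chi_{-m\nu}(\tau)\chi_\nu(D\tau)=U(\tau).
\end{equation*}

For the invariance under $\Gamma_0(D)$ we use the standard description of the
Weil representation by Heisenberg operators. As $\ell$ is odd, we can define,
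for a row vector $v=(\alpha,\beta)\in A^2$,
\begin{equation*}
(\mathsf{H}(v)f)(\lambda)=
\mathbf{e}\bigl(n(\beta,\lambda+\alpha/2)/\ell\bigr)f(\lambda+\alpha).
\end{equation*}
These operators act irreducibly on $\mathbb{C}^A$. Conjugation by the two
operators in \eqref{ST} sends $\mathsf{H}(\alpha,\beta)$ to
$\mathsf{H}(\alpha,\beta-\alpha)$ and $\mathsf{H}(-\beta,\alpha)$,
respectively. So for every $\gamma\in\SL_2(\Z)$ there is an invertible
operator $R_\gamma$ with
\begin{equation*}
\chi(\gamma\tau)=R_\gamma\chi(\tau),\qquad
R_\gamma\mathsf{H}(v)R_\gamma^{-1}=\mathsf{H}(v\gamma^{-1}).
\end{equation*}
Let $\phi=\operatorname{diag}(m,-1/m)$ modulo $\ell$. Direct substitution
shows that
\begin{equation}\label{Binv}
B(\mathsf{H}(v)f,\mathsf{H}(v\phi)g)=B(f,g)\quad\text{for all } v\in A^2.
\end{equation}
By Schur's lemma, this property determines $B$ up to a scalar.

For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)
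\in\Gamma_0(D)$ put
$\gamma'=\left(\begin{smallmatrix}a&Db\\c/D&d\end{smallmatrix}\right)$. Then
$D\gamma\tau=\gamma'(D\tau)$. Since $D\equiv-m^2\pmod\ell$, we also have
$\gamma'\equiv\phi\gamma\phi^{-1}\pmod\ell$. Hence the form
$B(R_{\gamma'}f,R_\gamma g)$ again satisfies \eqref{Binv}, and is a multiple
of $B$. As $U\neq0$, it follows that $U(\gamma\tau)=\psi(\gamma)U(\tau)$ for
a character $\psi$ of $\Gamma_0(D)$.

Each $E(k;q)$ with $\ell\nmid k$ is, up to sign, a Siegel function evaluated
at $\ell\tau$. So every $\chi_\lambda$ is invariant under $\Gamma(M)$ with
$M=24\ell^3$ \cite{KL}. Our hypotheses give $\gcd(D,M)=1$, and therefore
$\psi$ is trivial on $\Gamma_0(D)\cap\Gamma(M)$. The quotient of
$\Gamma_0(D)$ by this subgroup is $\SL_2(\Z/M\Z)$, whose abelianization is
generated by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. By
lemma~\ref{lemlead}, $\psi$ takes the value $\mathbf{e}(-\mu/24)=1$ on this
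matrix. Hence $\psi=1$.
\end{proof}

For $p=47$, $59$ and $71$, the McKay--Thompson series $T_{p\mathrm{A}}$ is the
Hauptmodul $q^{-1}+O(q)$ of the group $\Gamma_0(p)^+$ generated by
$\Gamma_0(p)$ and $\tau\mapsto-1/p\tau$ \cite{CN,Borcherds}.

\begin{theorem}
The McKay--Thompson series attached to the three largest primes dividing the
order of the Monster are
\begin{equation*}
T_{47\mathrm{A}}=T(3,4,5),\qquad T_{59\mathrm{A}}=T(2,5,7),\qquad
T_{71\mathrm{A}}=T(2,3,13).
\end{equation*}
In particular,
\begin{multline*}
q\,T_{47\mathrm{A}}=F_2(q)F_1(q^{47})-q^{6}F_1(q)F_4(q^{47})\\
+2q^{13}F_3(q)F_3(q^{47})-q^{33}F_4(q)F_2(q^{47}).
\end{multline*}
\end{theorem}

\begin{proof}
By theorem~\ref{thmT} we may order the triples as $(l,m,n)=(5,4,3)$,
$(7,5,2)$ and $(13,3,2)$. They have $\mu=24$ and $D=47,59,71$, and they
satisfy the hypotheses of proposition~\ref{propmod}. In each case $T$ is
therefore $\Gamma_0(D)^+$-invariant. It is holomorphic in the upper half
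plane, and equals $q^{-1}+O(q)$ by lemma~\ref{lemlead}. Since
$\Gamma_0(D)^+$ has a single cusp, the difference $T-T_{D\mathrm{A}}$ is
holomorphic on the compact quotient and vanishes at the cusp. Hence it is
zero. The last formula is \eqref{T43} with $l=5$.
\end{proof}

\end{document}
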